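\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\dKK}{d_{KK}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\Lg}{Lg}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\Cs}{\cstar-algebra}
\newcommand{\cU}{\mathcal U}

\title{A short proof that the stable rank of \Cs s\\ is axiomatizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Farah and R\o rdam that the stable rank of \Cs s is axiomatizable, continuous under ultraproducts, and Kadison--Kastler stable. The analytic part of their argument is replaced by one algebraic identity, and no definability theory is needed. The perturbation constants are explicit.
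\end{abstract}

\noindent
Rieffel's stable rank \cite{Rieffel} assigns to each \Cs{} $A$ a number $\sr(A)\in\{1,2,\dots,\infty\}$, which plays the role of a covering dimension. Farah and R\o rdam proved in \cite{FR} that each of the conditions $\sr(A)\le n$, $\sr(A)>n$ and $\sr(A)=n$ can be axiomatized in the logic of metric structures. They deduced that stable rank commutes with ultraproducts and that each of its finite values survives small perturbations, which answered part of \cite[Question~7.3]{CSSW}. The conditions $\sr(A)\le n$ had been treated earlier in \cite[\S 3.8]{Model}. The purpose of this note is to give a simpler proof of the whole result, Theorem~\ref{th:main} below.

The difficulty is to show that the inequality $\sr(A)\le n$, when it fails, fails by an amount that does not depend on $A$. More precisely, some $n$-tuple of norm one then lies at distance one from the left invertible $n$-tuples. This is due to R\o rdam \cite{Rordam} for $n=1$ and to \cite{FR} in general. The proof in \cite{FR} follows Brown and Pedersen \cite{BP}. It passes to polar decompositions and spectral projections outside the algebra, proves two lemmas in order to extend cut-down partial isometries to left invertible tuples, derives a formula for the distance to such tuples, and applies that formula to a truncated tuple.

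We keep the idea of truncating, but check directly that the truncated tuple works (Proposition~\ref{prop:gap}). The identity \eqref{eq:key} takes the place of both lemmas and of the distance formula. We also write the axiom in the ordinary language of unital \Cs s, which removes the appeal to Beth's definability theorem made in \cite{FR}. Beyond continuous functional calculus, the proof uses only \L o\'s's theorem and, for algebras without a unit, the usual ultraproduct test for axiomatizability.

Let us fix notation. For a unital \Cs{} $A$ we regard the elements of $A^n$ as columns, with norm $\|a\|=\|a^*a\|^{1/2}=\|\sum_i a_i^*a_i\|^{1/2}$. Thus
\[
\max_i\|a_i\|\le\|a\|\le\sqrt n\,\max_i\|a_i\|.
\]
Put $|a|=(a^*a)^{1/2}\in A$ and $|a^*|=(aa^*)^{1/2}\in M_n(A)$. Let $\Lg_n(A)$ be the set of columns $c$ such that $rc=1$ for some row $r$ over $A$. It is equivalent to require that $c^*c$ be invertible: if $rc=1$, then $1=c^*r^*rc\le\|r\|^2c^*c$, and conversely one can take $r=(c^*c)^{-1}c^*$. The stable rank is determined by the rule that $\sr(A)\le n$ if and only if $\Lg_n(A)$ is dense in $A^n$. For non-unital $A$ one sets $\sr(A)=\sr(A^+)$, where $A^+$ is $A$ with a new unit adjoined. This equality also holds for unital $A$, since then $A^+\cong A\oplus\mathbb C$.

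The set $\Lg_n(A)$ is invariant under multiplication by invertible elements of $M_n(A)$ on the left and of $A$ on the right. Since positive elements are limits of invertible ones,
\begin{equation}\label{eq:closure}
h\,\Lg_n(A)\,y\subseteq\overline{\Lg_n(A)}
\end{equation}
whenever each of $h\in M_n(A)$ and $y\in A$ is positive or invertible.

\begin{proposition}\label{prop:gap}
If $A$ is unital and $\sr(A)>n$, then some $b\in A^n$ with $\|b\|\le1$ satisfies $\dist(b,\Lg_n(A))\ge1$.
\end{proposition}

\begin{proof}
The set $\Lg_n(A)$ is not dense and is invariant under non-zero scalars, so there is $a\in A^n$ with $\dist(a,\Lg_n(A))>1$. Put
\[
h=(|a^*|-1)_+\in M_n(A),\qquad b=(1+h)^{-1}a\in A^n.
\]
In terms of the functional calculus of $|a^*|$, we have $1+h=\max(|a^*|,1)$, and therefore $bb^*=\min(|a^*|^2,1)$. Hence $\|b\|\le1$ and $hbb^*=h$. The latter gives
\begin{equation}\label{eq:key}
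h(b+d)=hb\,(1+b^*d)\qquad\text{for all } d\in A^n.
\end{equation}
Suppose that $b+d\in\Lg_n(A)$ for some $d$ with $\|d\|<1$. Then $1+b^*d$ is invertible, so
\[
hb=h(b+d)(1+b^*d)^{-1}\in\overline{\Lg_n(A)}
\]
by \eqref{eq:closure}. But $\|a-hb\|=\|b\|\le1$, contrary to the choice of $a$.
\end{proof}

\noindent
Since $0\in\overline{\Lg_n(A)}$, both inequalities in the proposition are equalities, as in \cite{FR}. The devices in the proof have precedents. Correcting by an invertible factor at distance less than one from the identity is a step in the argument of \cite{Rordam,BP,FR}. A functional calculus cut-off is combined with an invertible correction in Herman and Vaserstein's comparison of the Bass and topological stable ranks \cite{HV}. Finally, \eqref{eq:key} is what remains, after multiplication by $h$, of the identity $b+d=b(1+b^*d)+(1-bb^*)d$, which is familiar from M\"obius transformations of the unit ball (see \cite{Harris}).

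We turn to logic, for which our reference is \cite[Chapter~2]{Model}. Formulas are built from norms of $^*$-polynomials by applying continuous real functions and by taking suprema and infima over balls of the algebra. A sentence $\sigma$, that is, a formula without free variables, has a real value $\sigma^A$ in each algebra $A$. A class is \emph{axiomatizable} if it consists of the algebras in which all sentences from some set vanish. \L o\'s's theorem \cite[Theorem~2.3.1]{Model} says that $\sigma^{\prod_\cU A_m}=\lim_{m\to\cU}\sigma^{A_m}$ for every sentence $\sigma$ and every ultrafilter $\cU$. The ultraproduct test \cite[Theorem~2.4.1]{Model} says that a class is axiomatizable if and only if it is closed under isomorphisms, ultraproducts and ultraroots. The last condition means that $A$ is in the class whenever some ultrapower of $A$ is.

Let $x=(x_1,\dots,x_n)$ and $v=(v_1,\dots,v_n)$ be columns of variables, and put
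\[
\sigma_n=\sup_{x_1,\dots,x_n}\ \inf_{v_1,\dots,v_n,z}\
\max\big(\|x-\sqrt n\,vz^*z\|,\ \|v^*v-1\|\big),
\]
where each of the $2n+1$ variables ranges over the unit ball of the algebra. The norm of a column of $^*$-polynomials is the square root of the norm of a single $^*$-polynomial, so $\sigma_n$ is a sentence in the language of unital \Cs s. It is a variant of the sentences used in \cite[\S 3.8]{Model} and \cite{FR}.

\begin{lemma}\label{lm:sigma}
Let $A$ be a unital \Cs. If $\sr(A)\le n$, then $\sigma_n^A=0$. If $\sr(A)>n$, then $\sigma_n^A\ge1$.
\end{lemma}

\begin{proof}
Let $\sr(A)\le n$. A column $x$ of contractions has norm at most $\sqrt n$, so it is a limit of columns $c\in\Lg_n(A)$ with $\|c\|<\sqrt n$. For such a $c$, put $v=c|c|^{-1}$ and $z=(|c|/\sqrt n)^{1/2}$. Then $v^*v=1$ and $\sqrt n\,vz^*z=c$, and $v_1,\dots,v_n,z$ are contractions. Thus $\sigma_n^A=0$.

Let $\sr(A)>n$, and take for $x$ the column $b$ of Proposition~\ref{prop:gap}. If $\|v^*v-1\|<1$, then $v\in\Lg_n(A)$. By \eqref{eq:closure} we then have $\sqrt n\,vz^*z\in\overline{\Lg_n(A)}$, and hence $\|b-\sqrt n\,vz^*z\|\ge1$, for every $z$. Thus $\sigma_n^A\ge1$.
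\end{proof}

\noindent
For \cstar-subalgebras $A$ and $B$ of $B(H)$, the \emph{Kadison--Kastler distance} $\dKK(A,B)$ is the Hausdorff distance between their closed unit balls.

\begin{theorem}[Farah--R\o rdam]\label{th:main}
Let $n\ge1$ be an integer. Each of the conditions $\sr(A)>n$, $\sr(A)\le n$ and $\sr(A)=n$ defines an axiomatizable class of \Cs s. Moreover:
\begin{enumerate}
\item[\textup{(i)}] For every family $(A_m)_{m\in I}$ of \Cs s and every ultrafilter $\cU$ on $I$,
\[
\sr\Big(\prod_\cU A_m\Big)=\lim_{m\to\cU}\sr(A_m)
\]
in $\{1,2,\dots,\infty\}$. In particular, a \Cs{} has the same stable rank as its ultrapowers.
\item[\textup{(ii)}] Let $A,B\subseteq B(H)$ be unital \Cs s, possibly with different units, such that $\dKK(A,B)<1/(4n)$. Then $\sr(A)=\sr(B)$, unless both ranks exceed $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (i). If all the $A_m$ are unital, then Lemma~\ref{lm:sigma} and \L o\'s's theorem give, for every $j\ge1$,
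\[
\sr\Big(\prod_\cU A_m\Big)\le j
\iff \lim_{m\to\cU}\sigma_j^{A_m}=0
\iff \{m:\sr(A_m)\le j\}\in\cU.
\]
This is the required equality. The general case follows because $\prod_\cU A_m^+\cong(\prod_\cU A_m)^+$. Indeed, for a bounded family $(a_m+\lambda_m1)$ the scalars $\lambda_m$ are bounded, and modulo families tending to zero along $\cU$ they can be replaced by their limit.

By (i), each of the three classes is closed under ultraproducts and ultraroots, and is therefore axiomatizable. For unital algebras Lemma~\ref{lm:sigma} supplies the axioms directly: $\sigma_n$ for $\sr(A)\le n$, and $\max(1-\sigma_n,0)$ for $\sr(A)>n$. For $\sr(A)=n$ one combines the axioms for $\sr(A)\le n$ and $\sr(A)>n-1$, omitting the second if $n=1$.

To prove (ii), fix $\delta$ with $\dKK(A,B)<\delta<1/(4n)$, and let $p$ and $q$ be the units of $A$ and $B$. Since $p$ is within $\delta$ of $B$ and $q$ is within $\delta$ of $A$,
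\[
\|p-q\|\le\|p(1-q)\|+\|(1-p)q\|\le2\delta.
\]
Let $j\le n$. Any contraction in either algebra can be replaced by a contraction in the other at distance less than $\delta$. If this is done for all the variables of $\sigma_j$, then $x$ moves by at most $\sqrt j\,\delta$, the column $\sqrt j\,vz^*z$ by at most $3j\delta$, and $v^*v$ by at most $2j\delta$. The unit moves by at most $2\delta$. So each of the two norms in $\sigma_j$ changes by at most $4j\delta$. Taking the infimum and then the supremum, we obtain
\[
|\sigma_j^A-\sigma_j^B|\le4j\delta<1.
\]
By Lemma~\ref{lm:sigma}, $\sr(A)\le j$ if and only if $\sr(B)\le j$. As this holds for all $j\le n$, (ii) follows.
\end{proof}

\noindent
The last estimate is an explicit case of the continuity of sentences with respect to $\dKK$, \cite[Lemma~5.15.1]{Model}. Although it is not needed for Theorem~\ref{th:main}, we note that a result of Dickson removes the dependence on $n$ in (ii). By \cite[Theorem~2.11]{Dickson}, after taking adjoints, the unit balls of $A^n$ and $B^n$ are at Hausdorff distance at most $220\dKK(A,B)$ for all $n$ and all unital \Cs s $A,B\subseteq B(H)$. Drop the factor $\sqrt n$ from $\sigma_n$ and let $x$ and $v$ range over the unit ball of $A^n$. This gives the quantity $\varphi_n^A$ of \cite{FR}, for which Lemma~\ref{lm:sigma} holds with the same proof. The estimate above becomes $|\varphi_n^A-\varphi_n^B|\le4\cdot220\dKK(A,B)$. Hence $\dKK(A,B)<1/880$ implies $\sr(A)=\sr(B)$, whether these ranks are finite or infinite.

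\end{document}
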